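\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{main}{Main Theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{length}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cV{{\mathcal V}}
\newcommand\cA{{\mathcal A}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\fo{{\mathfrak o}}
\newcommand\fa{{\mathfrak a}}
\newcommand\Q{{\bf Q}}
\newcommand\Z{{\bf Z}}
\newcommand\C{{\bf C}}
\newcommand\FF{{\bf F}}
\newcommand\Qb{\overline{\bf Q}}
\newcommand\Zb{\overline{\bf Z}}
\newcommand\tG{\widetilde G}
\newcommand\one{{\bf 1}}

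\begin{document}

\title[The Weil representation over a ring of integers]{Realizing the local Weil representation over a ring of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of odd residue characteristic $p$.
We show that the Weil representation of $\Sp(2n,F)$ can be realized over the
ring of integers of a number field if and only if $n=1$ or $F$ has
characteristic $p$. In those cases every field of definition of its even or
odd part will serve. If $F$ has characteristic $0$ and $n\ge2$, then every
prime above $p$ must be inverted; this also holds for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

We determine when the Weil representation of $\Sp(2n,F)$ can be realized over
the ring of integers $\cO_K$ of a number field $K$. Here $F$ is a
non-archimedean local field with $\cha F\ne2$, whose residue field has order
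$q$ and characteristic $p$. For odd $p$, this is possible exactly when $n=1$
or $\cha F=p$.

Prasad [P] asked whether the Weil representation is defined over a number
field. For odd $p$, Cliff and McNeilly [CM] realized it over
$\Q(\sqrt p,\sqrt{-p})$, and over a quadratic field when $q$ is a square.
Trias [T2] has since found minimal fields of definition for its even and odd
parts, for all $p$. When $p$ is odd, the even part is defined over $\Q$ if $q$
is a square and over $\Q(\sqrt{p^*})$ otherwise, where $p^*=(-1)^{(p-1)/2}p$;
for the odd part one adjoins $\sqrt{-p}$. Trias also observes that his descent
works over $\cO_K[1/p]$. The earlier constructions over rings [CT], [T1]
invert $p$ as well. What remains is to decide whether $p$ has to be inverted.

The Schr\"odinger model acts on the space $\cS(X)$ of locally constant,
compactly supported complex functions on $X=F^n$. The even and odd functions
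form irreducible representations $\cS^+$ and $\cS^-$ of the metaplectic double
cover $\tG$ of $\Sp(2n,F)$. A {\it $K$-form} of a complex representation $\cV$
of $\tG$ is a stable $K$-subspace $\cV_0$ with $\cV=\C\otimes_K\cV_0$. If $A$
is $K$, $\cO_K$ or $\cO_K[1/p]$, we say that $\cV$ is {\it realized over $A$}
if some $K$-form is spanned by a $\tG$-stable free $A$-submodule.

\begin{main}
Let $\cV$ be $\cS^+$ or $\cS^-$, and let $K$ be any number field over which
$\cV$ can be realized.
\begin{enumerate}
\item[(i)] If $\cha F=p$, or if $n=1$ and either $p$ is odd or $\cV=\cS^-$,
then $\cV$ can be realized over $\cO_K$.
\item[(ii)] If $\cha F=0$ and $n\ge2$, then every $\tG$-stable
$\cO_K$-submodule $\Lambda$ of a $K$-form of $\cV$ satisfies
$p\Lambda=\Lambda$. Thus $\cV$ cannot be realized over $\cO_K$, although it
can be realized over $\cO_K[1/p]$. The same holds if $F=\Q_2$, $n=1$ and
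$\cV=\cS^+$.
\end{enumerate}
\end{main}

\begin{cor}
Let $p$ be odd. If $n=1$ or $\cha F=p$, then $\cS(X)$ can be realized over the
ring of integers of $\Q(\sqrt p,\sqrt{-p})$, and $\cS^+$ can be realized over
$\Z$ when $q$ is a square. Otherwise $\cS(X)$ cannot be realized over the ring
of integers of any number field.
\end{cor}

The only case which we do not decide is that of $\cS^+$ when $n=1$ and $F$ is
a proper extension of $\Q_2$.

Integrality at $p$ is a question about invariant $p$-adic norms. Ophir and
de Shalit [OdS] showed that the Fourier transform is discontinuous for the
$p$-adic sup norm, and Ophir [O] studied norms invariant under the Heisenberg
group. Our proof of (ii) shows that, in the cases it covers, no $p$-adic norm
at all is invariant under $\tG$.

Part (i) is proved in Section 3 by constructing distributions which are
bounded on orbits. To describe the proof of (ii), let $d=[F:\Q_p]$, let
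$\lambda$ be a non-trivial character of $F^+$, and let $v$ be a valuation of
$\Qb$ with $v(p)=1$. We find a compact open subgroup $\fa$ of $F$ and an
identity of functions of $y\in F$,
\begin{equation}\label{fund}
\kappa\,\one_{p^k\fa}(y)=\sum_i\alpha_i\,\lambda(b_iy^2+c_iy)\,\one_\fa(y),
\qquad v(\kappa)<kd/2,
\tag{I}
\end{equation}
with finitely many $p$-integral coefficients $\alpha_i$. When $n\ge2$, a
second coordinate on $X$ turns the linear terms into quadratic ones. This
gives a $p$-integral combination $T$ of Weil operators and a non-zero
$f\in\cV$ with
\begin{equation}\label{eigen}
Tf=\kappa\,p^{-kd/2}f.
\tag{II}
\end{equation}
The eigenvalue is not $p$-integral, and (ii) follows.

For $F=\Q_p$, the identity (\ref{fund}) comes from an explicit product, which
also handles the split algebra $\Q_p^d$. To reach a field of degree $d$, we
join it to $\Q_p^d$ by a pencil of systems of quadratic forms (Section 6). A
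determinant is carried along the pencil by an estimate for exponential sums
(Section 5), which we obtain by comparing the expansions of a theta series at
different cusps (Section 4).

\section{Preliminary remarks on Weil operators and lattices}

Let $\cO$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Let
$\Qb\subset\C$ be the field of algebraic numbers and $\Zb$ the ring of
algebraic integers. The characteristic function of a set $B$ is $\one_B$. Fix
a non-trivial continuous character $\lambda$ of $F^+$; every continuous
character of $F^+$ has the form $t\mapsto\lambda(st)$.

We recall some standard facts from [RR] and [MVW, Chapter 2]. Let
$W_\lambda(g)$, $g\in\Sp(2n,F)$, be the Weil operators on $\cS(X)$ in Rao's
normalization. They are multiplicative up to eighth roots of unity. Rao's
integral formula shows that they preserve the space $\cS(X,\Qb)$ of
$\Qb$-valued functions. As $g$ runs through the Siegel parabolic subgroup $P$,
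they run through the operators
\begin{equation}\label{par}
[W_\lambda(g)\phi](x)=|\det a|^{1/2}\lambda(Q(x))\,\phi(xa),
\end{equation}
where $a\in\GL(X)$ and $Q$ is a quadratic form on $X$.

The metaplectic group $\tG$ is the commutator subgroup of the group of all
operators $cW_\lambda(g)$, $c\in\C^*$. An element of $\tG$ lying over $g$ is
$W_\lambda(g)$ times an eighth root of unity. The representations $\cS^\pm$ of
$\tG$ are smooth, admissible and irreducible. Note that if every
$W_\lambda(g)$ has a scalar multiple mapping a module $\Lambda$ onto itself,
then $\Lambda$ is $\tG$-stable. So nothing would be gained by working with
projective representations.

From now on $\cV$ is $\cS^+$ or $\cS^-$, the space $\cV_0$ is a $K$-form of
$\cV$, and $\cV_1=\cV\cap\cS(X,\Qb)$. The next two lemmas are our tests for
integrality and for its failure.

\begin{lemma}\label{yes}
Let $A$ be $\Zb$ or $\Zb[1/p]$. Suppose that $\ell:\cV_1\to\Qb$ is a non-zero
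linear functional, and that for each $\phi\in\cV_1$ there is an integer
$m\ge1$ with $m\,\ell(W_\lambda(g)\phi)\in A$ for all $g\in P$. Then $\cV$ can
be realized over $A\cap K$.
\end{lemma}

\begin{proof}
We have $\Sp(2n,F)=PC$ with $C$ a compact subgroup. By smoothness the vectors
$W_\lambda(c)\phi$, $c\in C$, are finite in number up to roots of unity.
Hence the $\tG$-stable $A$-module
$$\mathcal L=\{\phi\in\cV_1:\ell(g\phi)\in A\text{ for all }g\in\tG\}$$
contains a non-zero integer multiple of each element of $\cV_1$.

The $\Qb[\tG]$-modules $\cV_1$ and $\Qb\cV_0$ are simple, and $\cV$ is a
direct sum of copies of either. They are therefore isomorphic, and we identify
them. Then $\Lambda=\mathcal L\cap\cV_0$ is a stable $(A\cap K)$-module which
spans $\cV_0$.

Let $U$ be a compact open subgroup of $\tG$. The functionals $\ell\circ g$
separate the points of $\cV_1$. Finitely many of them therefore embed the
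finite-dimensional space $\cV_0^U$ in $L^r$, for some number field $L\supseteq
K$. They embed $\Lambda^U$ in $(A\cap L)^r$, so $\Lambda^U$ is finitely
generated. Let $U_1\supseteq U_2\supseteq\cdots$ be a base of compact open
subgroups. The quotients $\Lambda^{U_{i+1}}/\Lambda^{U_i}$ are finitely
generated and torsion-free over the Dedekind domain $A\cap K$. Thus $\Lambda$
is an infinite direct sum of non-zero ideals, and such a module is free [K].
\end{proof}

\begin{lemma}\label{no}
Let $T$ be a finite linear combination of Weil operators. Suppose that its
coefficients are algebraic and integral at every place above $p$, and that $T$
has an algebraic eigenvalue $\beta$ on $\cV$ which is integral at no place
above $p$. Then $p\Lambda=\Lambda$ for every $\tG$-stable $\cO_K$-submodule
$\Lambda$ of $\cV_0$.
\end{lemma}

\begin{proof}
Assume $\Lambda\ne0$. Let $\mathfrak p$ be a prime of $K$ above $p$, and let
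$\fo_v$ be a valuation ring of $\Qb$ lying over $\mathfrak p$. The module
$\fo_v\Lambda$ is stable under $T$, and it spans the simple module $\Qb\cV_0$.
Since $\cV=\C\otimes_{\Qb}\Qb\cV_0$, there is a $\beta$-eigenvector $f$ of $T$
in $\Qb\cV_0$, and after scaling $f\in\fo_v\Lambda$. Then
$\beta^if\in\fo_v\Lambda$ for all $i\ge0$, so $\Qb f\subseteq\fo_v\Lambda$.
The translates of $f$ span $\Qb\cV_0$, whence $\fo_v\Lambda=\Qb\cV_0$. As
$\fo_v$ is faithfully flat over $\cO_{K,\mathfrak p}$, we get
$\Lambda_{\mathfrak p}=\cV_0$. This holds for every $\mathfrak p$ above $p$,
so $\Lambda/p\Lambda=0$.
\end{proof}

\section{Bounded Distributions}

Let $p$ be odd, and let $f$ be a polynomial function of degree at most $2$ on
a finite $\FF_p$-vector space $E$. Then
\begin{equation}\label{gauss}
\sum_{x\in E}\exp(2\pi if(x)/p)\in|E|^{1/2}\,\Zb.
\end{equation}
Indeed, diagonalizing the quadratic part of $f$ reduces this to $\dim E=1$,
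where the sum is $0$, or a root of unity times $p$ or $\sqrt p$.

In positive characteristic we use a local version of the theta distribution.

\begin{prop}\label{charp}
If $\cha F=p$, then $\cV$ can be realized over $\cO_K$.
\end{prop}

\begin{proof}
Write $F=\FF_q((\varpi))$ and $\Xi=(\varpi^{-1}\FF_q[\varpi^{-1}])^n$, so that
$X=\Xi\oplus\cO^n$. Give $\cO^n$ volume $1$. Fix a non-zero $y\in\cO^n$, and
put
$$\ell(\phi)=\sum_{x\in y+\Xi}\phi(x),\qquad\phi\in\cS(X,\Qb).$$
For large $j$, the functional $\ell$ takes the value $1$ on
$\one_{y+\varpi^j\cO^n}\pm\one_{-y+\varpi^j\cO^n}$. So it is non-zero on
$\cV_1$.

It is enough to check the bound required in Lemma \ref{yes} for
$\phi=\one_{x_0+\varpi^j\cO^n}$. Let $g\in P$ be as in (\ref{par}), and put
$M=(\varpi^j\cO^n)a^{-1}$ and $E=\Xi\cap M$. The set
$(y+\Xi)\cap(x_0a^{-1}+M)$ is either empty or a coset $x_1+E$. In the latter
case
$$\ell(W_\lambda(g)\phi)=|\det a|^{1/2}\sum_{x\in E}\lambda(Q(x_1+x)).$$
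The values of $\lambda$ are $p$-th roots of unity, so by (\ref{gauss}) this
number is divisible in $\Zb$ by
$$|\det a|^{1/2}|E|^{1/2}=q^{-nj/2}\bigl(|E|/\vol M\bigr)^{1/2}.$$
Now $M/E$ is a subgroup of $X/\Xi$, and the latter has volume $1$. Hence
$|E|/\vol M$ is a non-negative power of $p$, and
$\ell(W_\lambda(g)\phi)\in q^{-nj/2}\Zb$ for all $g\in P$.
\end{proof}

For $n=1$ we extend a distribution outwards one shell at a time. Similar
arguments for $\GL(2)$, using the tree and the Kirillov model, appear in [V]
and [KdS].

\begin{prop}\label{rankone}
Let $n=1$. If $\cV=\cS^-$, or if $p$ is odd, then $\cV$ can be realized over
$\cO_K$.
\end{prop}

\begin{proof}
First let $\cV=\cS^-$. Fix a non-zero real-valued $\phi'\in\cV_1$, and put
$\ell(\phi)=\int\phi\phi'\,dx$, where $\cO$ has volume $1$. For $g\in P$,
$$\ell(W_\lambda(g)\phi)=|a|^{1/2}\int_F\lambda(bx^2)\phi(xa)\phi'(x)\,dx$$
with $a\in F^*$ and $b\in F$. Both $\phi$ and $\phi'$ vanish near $0$. So the
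integral is zero unless $a$ lies in a fixed compact subset of $F^*$, and only
finitely many functions $\phi(xa)\phi'(x)$ occur. For each of them, the
substitution $z=x^2$ turns the integral into the Fourier transform at $b$ of
an element of $\cS(F)$. Thus $\ell(W_\lambda(g)\phi)$ takes finitely many
values, and Lemma \ref{yes} applies.

Now let $\cV=\cS^+$ and let $p$ be odd. Choose a character $\psi$ of $F^+$
with conductor $\cO$, and put
$$e_{j,b}(x)=\psi(bx^2)\one_{\varpi^j\cO}(x),\qquad j\in\Z,\ b\in F.$$
Every element of $\cV_1$ has the form $\Phi(x^2)$ with $\Phi\in\cS(F,\Qb)$, so
the $e_{j,b}$ span $\cV_1$. The operators (\ref{par}) permute the functions
$q^{j/2}e_{j,b}$. By Lemma \ref{yes}, we need only find $\ell\ne0$ with
\begin{equation}\label{shell}
\ell(e_{j,b})\in q^{-j/2}\,\Zb\qquad\text{for all }b\in F
\end{equation}
and all $j$. On functions supported in $\cO$, let $\ell$ be evaluation at $0$.
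This gives (\ref{shell}) for $j\ge0$.

Suppose that $\ell$ is defined on the even functions supported in
$\varpi^{j+1}\cO$, and that (\ref{shell}) holds for $j+1$. Let $\mathcal B$ be
a set of representatives for $F/\varpi^{-2j-1}\cO$. For
$a\in(\cO/\varpi\cO)^*/\{\pm1\}$, put $\Omega_a=\varpi^j(\pm a+\varpi\cO)$.
Squaring identifies $\Omega_a/\{\pm1\}$ with the coset
$\varpi^{2j}(a^2+\varpi\cO)$. Hence the functions $\psi(bx^2)\one_{\Omega_a}$,
$b\in\mathcal B$, form a basis of the even functions on $\Omega_a$, and we may
extend $\ell$ by setting
$$\ell\bigl(\psi(bx^2)\one_{\Omega_a}\bigr)=2\,\ell(e_{j+1,b}),\qquad
b\in\mathcal B.$$
For $b\in\mathcal B$ and $u\in\cO$ we then have
$$\ell(e_{j,\,b+u\varpi^{-2j-1}})
=\ell(e_{j+1,b})\sum_{a\in\cO/\varpi\cO}\psi(ua^2/\varpi).$$
By (\ref{gauss}) the sum is divisible by $q^{1/2}$. This proves (\ref{shell})
for $j$, and completes the induction.
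\end{proof}

\section{Comparison of Cusps}

Fix a valuation $v$ of $\Qb$ with $v(p)=1$. Let $\tau$ be the variable on the
upper half-plane, and put $z=e^{2\pi i\tau}$. Consider Laurent series in
$z^{1/p^N}$ whose coefficients lie in a number field and have bounded
denominators. For such a series $h$, let $v(h)$ be the least valuation of a
coefficient. By Gauss's lemma, $v$ is a valuation on the ring of these series.
In particular,
\begin{equation}\label{root}
\text{if }h^r+c_1h^{r-1}+\dots+c_r=0\text{ and }v(c_i)\ge-iB\text{ for all }i,
\text{ then }v(h)\ge-B.
\end{equation}

Bounds of the following kind go back to Deligne and Rapoport [DR, VII.3]. We
include a proof, since we need the bound to be independent of $N$.

\begin{lemma}\label{cusps}
Let $N\ge1$, and let $h$ be a modular form of weight $w$ on $\Gamma(p^N)$.
Assume that the expansion of each $h|\gamma$, $\gamma\in\SL(2,\Z)$, has
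coefficients in a number field, with bounded denominators. If
$v(h|\gamma)\ge0$ for all $\gamma\in\Gamma_0(p)$, then $v(h|\gamma)\ge-2w$ for
all $\gamma\in\SL(2,\Z)$.
\end{lemma}

\begin{proof}
Suppose first that $h$ is modular on $\Gamma_0(p)$. Let $\Delta$ be the
discriminant form, and put
$$u=\Delta(p\tau)/\Delta(\tau)=z^{p-1}+\cdots\in\Z[[z]],\qquad
g=h^{12}/\Delta^w.$$
These are functions on $X_0(p)$. The divisor of $u$ is
$(p-1)\bigl((\infty)-(0)\bigr)$. The function $g$ has poles only at the cusps,
and its pole at $0$ has order at most $pw$. Let
$Y^{p-1}+c_1Y^{p-2}+\dots+c_{p-1}$ be the characteristic polynomial of $g$
over $\C(u)$. Then $c_i$ is a Laurent polynomial in $u$ of degree at most
$ipw/(p-1)\le2iw$.

The series $s=u^{1/(p-1)}=z+\cdots$ lies in $\Z_{(p)}[[z]]$, so
$z\in\Z_{(p)}[[s]]$. Thus $g$ is a Laurent series in $s$ with $v$-integral
coefficients. As $u$ is totally ramified at $\infty$, the roots of the
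characteristic polynomial are obtained from this series by multiplying $s$ by
the $(p-1)$-st roots of unity. Therefore the $c_i$ have $v$-integral
coefficients.

If $\gamma\notin\Gamma_0(p)$, then
$u|\gamma=p^{-12}\Delta((\tau+j)/p)/\Delta(\tau)$ for some integer $j$, so
$v(u|\gamma)=-12$. It follows that $v(c_i(u|\gamma))\ge-24iw$. By (\ref{root})
we have $v(g|\gamma)\ge-24w$, that is, $v(h|\gamma)\ge-2w$.

In general, let $\sigma_i$ be the $i$-th elementary symmetric function of the
forms $h|\gamma$, $\gamma\in\Gamma(p^N)\backslash\Gamma_0(p)$. It has weight
$iw$ on $\Gamma_0(p)$, and $v(\sigma_i)\ge0$. By the first case,
$v(\sigma_i|\gamma)\ge-2iw$ for every $\gamma\in\SL(2,\Z)$. Now apply
(\ref{root}) to $h|\gamma$.
\end{proof}

\section{Quadratic Exponential Sums}

Fix $N\ge1$, and let $e$ be the character of $\Z_p$ given by
$e(t)=\exp(2\pi it/p^N)$ for $t\in\Z$. A quadratic form on $\Z_p^r$ will mean
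a homogeneous quadratic polynomial with coefficients in $\Z_p$.

\begin{prop}\label{sums}
Let $Q$ be a quadratic form on $\Z_p^r$, and let $\phi:(\Z/p^N\Z)^r\to\Qb$ be
any function. For $t\in\Z_p$ put
$$\mu(t)=\min_{c\in\Z_p^r}\,
v\Bigl(\sum_x\phi(x)\,e\bigl(tQ(x)+c\cdot x\bigr)\Bigr).$$
Then for each $j\ge0$ there is $t\in1+p^j\Z_p$ with $\mu(t)\le\mu(0)+8jr$.
\end{prop}

\begin{proof}
It suffices to prove, for all $\phi$ and $Q$, that
\begin{equation}\label{step}
\min_{t\in p\Z_p}\mu(t)\le\min_{t\in\Z_p}\mu(t)+8r.
\end{equation}
For we may then apply (\ref{step}) to the function $\phi\cdot e(Q)$ and the
forms $p^iQ$, $0\le i<j$, in turn.

Multiplying $\phi$ by a character does not change $\mu$, and we may scale
$\phi$. So it is enough to assume that $\mu(t)\ge0$ for $t\in p\Z_p$, and to
deduce that
\begin{equation}\label{goal}
v\Bigl(\sum_x\phi(x)e(t_0Q(x))\Bigr)\ge-8r,\qquad t_0\in\Z.
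\end{equation}

Let $L$ be the orthogonal sum of $r$ copies of the lattice $E_8$, with
quadratic form $(y,y)/2$. Write $Q(x)=\sum_ix_il_i(x)$ with integral linear
forms $l_i$. The unimodular lattice $E_8\otimes\Z_p$ contains a hyperbolic
plane. Hence there is a linear map $\iota:\Z_p^r\to L\otimes\Z_p$ with
$(\iota x,\iota x)/2=Q(x)$. Push $\phi$ forward to $L/p^NL$ by summing over
the fibres of $\iota$. This preserves the sum in (\ref{goal}). It also
preserves our assumption, since linear forms pull back to linear forms. We may
therefore take $\phi$ to be a function on $L/p^NL$, and $Q(y)=(y,y)/2$.

For a function $f$ on $L/p^NL$, put
$$\Theta_f(\tau)=\sum_{y\in L}f(y)\,z^{Q(y)/p^N}.$$
We use the classical transformation laws [Og, Chapter VI]. The series
$\Theta_f$ is a modular form of weight $w=4r$ on $\Gamma(p^N)$. For
$\mathsf T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
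$\mathsf S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
$$\Theta_f|\mathsf T=\Theta_{f\cdot e(Q)},\qquad
\Theta_f|\mathsf S=p^{-Nw}\Theta_{\hat f},\qquad\text{where }
\hat f(c)=\sum_{y\in L/p^NL}f(y)e((c,y)).$$
If $\beta\in\Gamma_0(p^N)$, then $\Theta_f|\beta=\Theta_{f'}$, where $f'$ is
obtained by permuting the values of $f$ and multiplying them by roots of
unity.

Put $h=p^{Nw}\Theta_\phi$. For $t\in\Z$ we have
$h|\mathsf T^t\mathsf S=\Theta_{f_t}$, where
$$f_t(c)=\sum_y\phi(y)\,e\bigl(tQ(y)+(c,y)\bigr).$$
Let $\gamma=\left(\begin{smallmatrix}a&*\\c&*\end{smallmatrix}\right)$ lie in
$\mathsf S\Gamma_0(p)$, so that $p$ divides $a$. Choose an integer $t$ with
$tc\equiv a\bmod p^N$. Then $p$ divides $t$, and
$\gamma\in\mathsf T^t\mathsf S\,\Gamma_0(p^N)$. Hence
$v(h|\gamma)\ge\mu(t)\ge0$. Lemma \ref{cusps}, applied to $h|\mathsf S$, now
gives $v(h|\mathsf T^{t_0}\mathsf S)\ge-2w=-8r$. Since $Q$ is positive
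definite, the constant term of $h|\mathsf T^{t_0}\mathsf S$ is $f_{t_0}(0)$.
This is the sum in (\ref{goal}).
\end{proof}

\section{Modules of Quadratic Characters}

In this section and the next, $F$ is an extension of $\Q_p$ of degree $d$. Fix
$k\ge3$, and put
$$N=2k,\qquad\cA=(\Z/p^N\Z)^d,\qquad D=|\cA|,\qquad\zeta=e(1),\qquad
\fo=\Z_{(p)}[\zeta].$$
The ring $\fo$ is a discrete valuation ring, so the restriction of $v$ to it
does not depend on the choice of $v$. We normalize the length of $\fo$-modules
so that $\fo/\alpha\fo$ has length $v(\alpha)$.

Let $\cQ$ be a $\Z_p$-module of quadratic forms on $\Z_p^d$. We consider two
free $\fo$-modules of rank $D$, consisting of functions on $\cA$:
\begin{align*}
R(\cQ)&=\text{the span of the functions }e(Q(x)+c\cdot x),
&&Q\in\cQ,\ c\in\cA;\\
R'&=\text{the span of the functions }e(c\cdot x)\one_{s+p^k\cA}(x),
&&s,c\in\cA.
\end{align*}
Both are rings, and both are stable under translations and under
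multiplication by characters. Modulo $p^{2k}$, a quadratic form agrees with an
affine function on each coset of $p^k\cA$. Hence $R(\cQ)\subseteq R'$.

For diagonal forms the two modules differ by an amount independent of $k$.

\begin{lemma}\label{split}
Let $m\ge0$, and let $\cQ_0$ be spanned by $p^mx_1^2,\dots,p^mx_d^2$. Then
$p^{(m+3)d}R'\subseteq R(\cQ_0)$.
\end{lemma}

\begin{proof}
Both modules are tensor products over the coordinates, so we may assume
$d=1$. Let $1\le i\le k$, and let $s\in\Z_p$ have valuation $k-i$. Define
$g_s\in R(\cQ_0)$ by
$$g_s(x)=\begin{cases}1-e\bigl(p^k(x-s)\bigr),&\text{if }i\le m;\\
1-e\bigl(p^i(x-s)^2\bigr),&\text{if }i>m.\end{cases}$$
In both cases $g_s$ is constant on $p^k\cA$. Its value there is $1$ minus a
primitive $p^i$-th root of unity, and so has valuation $1/((p-1)p^{i-1})$.

If $i\le m$, then $g_s$ vanishes on $s+p^k\cA$, and $(p-1)p^{i-1}$ such cosets
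cover the elements of valuation $k-i$. If $i>m$, then $g_s$ vanishes on
$s+p^{k-\lfloor i/2\rfloor}\cA$, and $(p-1)p^{\lceil i/2\rceil-1}$ such cosets
suffice. Choose one $s$ from each of these cosets, for each $i$. The product
of the corresponding $g_s$ is $\kappa\one_{p^k\cA}$, where
$$v(\kappa)\le m+\sum_{i\ge1}p^{-\lfloor i/2\rfloor}=m+\frac{p+1}{p-1}\le m+3.$$
Translating and multiplying by characters gives $\kappa R'\subseteq R(\cQ_0)$.
\end{proof}

Next we deform the diagonal forms into trace forms of $F$. The forms used are
essentially B\'ezoutians. Write $\tr$ for the trace from $F$ to $\Q_p$.

\begin{lemma}\label{pencil}
There are integers $m,j\ge1$ and quadratic forms $Q_1',\dots,Q_d'$ on
$\Z_p^d$ with the following property. For each $t\in1+p^j\Z_p$ there is a
$\Q_p$-linear isomorphism $\iota:F\to\Q_p^d$ under which each of the forms
$p^mx_i^2+tQ_i'(x)$ becomes $\tr(by^2)$ for some $b\in F$.
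\end{lemma}

\begin{proof}
Write $F=\Q_p(\theta)$, and choose distinct $a_1,\dots,a_d\in\Q_p$ different
from $\theta$. The elements $1/(\theta-a_l)$ form a basis of $F$. So there are
$u_l\in\Q_p$ such that $g(Y)=\sum_lu_l/(Y-a_l)$ satisfies $g(\theta)=1$. The
polynomial $(1-tg(Y))\prod_l(Y-a_l)$ is monic of degree $d$, and for $t=1$ it
is the minimal polynomial of $\theta$. By Hensel's lemma, if $j$ is large and
$t\in1+p^j\Z_p$, it has a root $\theta_t\in F$ which generates $F$ and differs
from every $a_l$. Every conjugate of $\theta_t$ is then a solution of $g=1/t$.

Put $\xi=(1/(\theta_t-a_l))_l\in F^d$, and define
$$\iota(y)=(\tr(y\xi_l))_l=\sum_\sigma\sigma(y)\,\sigma(\xi),$$
where $\sigma$ runs over the embeddings of $F$ in an algebraic closure of
$\Q_p$. This is an isomorphism, because the $\xi_l$ form a basis of $F$. Let
$$H_i(x)=x_i^2-t\sum_{l\ne i}\frac{u_l\,(x_i-x_l)^2}{a_i-a_l},$$
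and let $B_i$ be the symmetric bilinear form with $B_i(x,x)=H_i(x)$.

Let $\vartheta\ne\vartheta'$ be conjugates of $\theta_t$, and let $\eta,\eta'$
be the corresponding conjugates of $\xi$. Since
$\eta_i-\eta_l=(a_i-a_l)\eta_i\eta_l$, and likewise for $\eta'$, we have
$$B_i(\eta,\eta')=\eta_i\eta_i'
\Bigl(1-t\sum_lu_l(a_i-a_l)\eta_l\eta_l'\Bigr).$$
Now
$$\sum_lu_l\eta_l\eta_l'=\frac{g(\vartheta)-g(\vartheta')}{\vartheta'-\vartheta}=0,
\qquad\sum_lu_l(\vartheta-a_l)\eta_l\eta_l'=g(\vartheta')=1/t.$$
Writing $a_i-a_l=(a_i-\vartheta)+(\vartheta-a_l)$, we find that
$B_i(\eta,\eta')=0$. Therefore $H_i(\iota y)=\tr(H_i(\xi)y^2)$. Finally,
multiply the $H_i$ by a power $p^m$ which clears the denominators of all the
$u_l/(a_i-a_l)$.
\end{proof}

The last lemma converts a bound on the length of $R'/R(\cQ)$ into a bound on
its exponent. Its proof is modelled on Joseph's proof of Bernstein's
inequality for the Weyl algebra.

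\begin{lemma}\label{exponent}
If $M=R'/R(\cQ)$ has length at most $CD$, then it is annihilated by some
$\kappa\in\fo$ with $v(\kappa)\le kd/4+Cp^{10d}$.
\end{lemma}

\begin{proof}
Let $\kappa$ generate the annihilator of $M$. For
$w=(s,c)\in\cA^2=(\Z/p^N\Z)^{2d}$, the operator
$[U_w\phi](x)=e(c\cdot x)\phi(x+s)$ induces an automorphism of $M$. For each
$l$, $1\le l\le2d$, conjugation by a suitable one of these operators is an
automorphism $C_l$ of $\End_\fo M$ with $C_l(U_w)=\zeta^{w_l}U_w$ for all $w$.

Put $\rho=p^{N-5}$ and $B=\{0,1,\dots,\rho-1\}^{2d}$. Suppose that
$\sum_{w\in B}\alpha_wU_w=0$ in $\End_\fo M$, with $\alpha_w\in\fo$. Fix
$w\in B$, and apply the product of the operators $C_l-\zeta^i$ over all $l$
and all $i\ne w_l$ with $0\le i<\rho$. Only one term survives, and we see that
$\kappa$ divides $\alpha_w\pi_w$, where
$$\pi_w=\prod_{l=1}^{2d}\ \prod_{0\le i<\rho,\ i\ne w_l}(\zeta^{w_l}-\zeta^i).$$
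For $0\le h<p^N$ we have
$$\sum_{i=1}^hv(1-\zeta^i)=\sum_{i=1}^h\frac{p^{v(i)}}{(p-1)p^{N-1}}
\le\frac2{p^N}\sum_{a=0}^{N-1}p^a\lfloor h/p^a\rfloor\le\frac{2Nh}{p^N}.$$
Taking $h=w_l$ and $h=\rho-1-w_l$ gives
$v(\pi_w)\le4dN\rho/p^N=8kd/p^5\le kd/4$. Thus
$v(\alpha_w)\ge v(\kappa)-kd/4$ for every $w\in B$.

It follows that the span of the $U_w$, $w\in B$, in $\End_\fo M$ has length at
least $\rho^{2d}(v(\kappa)-kd/4)$. On the other hand, $M$ is generated by $D$
elements, so $\End_\fo M$ has length at most $D\cdot\len M\le CD^2$. Since
$\rho^{2d}=p^{-10d}D^2$, the lemma follows.
\end{proof}

\section{The Fundamental Identity}

\begin{prop}\label{identity}
There are a compact open subgroup $\fa$ of $F$, an integer $k\ge1$, and
finitely many $b_i,c_i\in F$ for which {\rm(\ref{fund})} holds, with $\kappa$
and the $\alpha_i$ in $\Z_{(p)}[\zeta]$ for some $p$-power root of unity
$\zeta$.
\end{prop}

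\begin{proof}
Take $m$, $j$ and the $Q_i'$ from Lemma \ref{pencil}; they depend only on $F$.
Put $C=(m+3+8j)d$, and choose $k\ge3$ so large that $Cp^{10d}<kd/4$. For
$t\in\Z_p$, let $\cQ_t$ be the $\Z_p$-span of the forms $p^mx_i^2+tQ_i'(x)$,
and put $R_t=R(\cQ_t)$.

Fix an ordering of $\cA$. For $R=R_t$ or $R'$, let $\delta(R)$ be the
valuation of the determinant of the matrix of values of a basis of $R$. Then
$R'/R_t$ has length $\delta(R_t)-\delta(R')$, and the determinant of any $D$
elements of $R_t$ has valuation at least $\delta(R_t)$. Lemma \ref{split}
gives
\begin{equation}\label{start}
\delta(R_0)\le\delta(R')+(m+3)dD.
\end{equation}

As $\fo$ is a discrete valuation ring, $R_0$ has a basis of the form
$e(H_\nu(x)+c_\nu\cdot x)$, $1\le\nu\le D$, with $H_\nu\in\cQ_0$. Let $H_\nu'$
be obtained from $H_\nu$ by replacing each $p^mx_i^2$ with $Q_i'$, so that
$H_\nu+tH_\nu'\in\cQ_t$. For any $c_1',\dots,c_D'\in\cA$, the determinant of
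the $D$ functions $e(H_\nu(x)+tH_\nu'(x)+c_\nu'\cdot x)$ in $R_t$ is
$$\sum_{(x^1,\dots,x^D)\in\cA^D}\phi(x^1,\dots,x^D)\;
e\Bigl(t\sum_\nu H_\nu'(x^\nu)+\sum_\nu c_\nu'\cdot x^\nu\Bigr).$$
Here $\phi$ is zero unless the $x^\nu$ are distinct, in which case it is
$e(\sum_\nu H_\nu(x^\nu))$ times the sign of the permutation
$(x^1,\dots,x^D)$ of $\cA$.

These are the sums of Proposition \ref{sums}, with $r=dD$. In the notation of
that proposition, $\mu(0)=\delta(R_0)$ and $\mu(t)\ge\delta(R_t)$. Hence there
is $t\in1+p^j\Z_p$ with
$$\delta(R_t)\le\delta(R_0)+8jdD.$$
Together with (\ref{start}), this shows that $R'/R_t$ has length at most $CD$.
By Lemma \ref{exponent} and the choice of $k$, there is $\kappa\in\fo$ with
$v(\kappa)<kd/2$ and $\kappa\one_{p^k\cA}\in R_t$.

Let $\iota$ be the isomorphism attached to $t$ by Lemma \ref{pencil}, and put
$\fa=\iota^{-1}(\Z_p^d)$. Extend $e$ to a character of $\Q_p$. Each generator
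of $R_t$ pulls back to a function on $\fa$ of the form $e(\tr(by^2+cy))$, with
$b,c\in F$. Since $e\circ\tr$ is the character $y\mapsto\lambda(sy)$ for some
$s\in F^*$, we obtain (\ref{fund}).
\end{proof}

\section{Proof of the Main Theorem}

Part (i) is contained in Propositions \ref{charp} and \ref{rankone}. For every
$F$ and $n$, the operators (\ref{par}) preserve the functions with values in
$\Zb[1/p]$. So Lemma \ref{yes}, with $\ell$ evaluation at a non-zero point of
$X$, shows that $\cV$ can be realized over $\cO_K[1/p]$.

Let $\cha F=0$ and $n\ge2$, and fix an identity (\ref{fund}) as in Proposition
\ref{identity}. Write the elements of $X$ as $(u,y,x')$, with $u,y\in F$ and
$x'\in F^{n-2}$. Choose a compact open subgroup $\mathfrak b$ of $F$ so small
that $2\notin\mathfrak b$ and $\lambda(c_iuy)=1$ for all $i$, all
$u\in\mathfrak b$ and all $y\in\fa$. For $h\in\cS(F)$, define
$\Phi h\in\cV=\cS^\pm$ by
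$$[\Phi h](u,y,x')=\bigl(\one_{1+\mathfrak b}(u)h(y)\pm
\one_{-1+\mathfrak b}(u)h(-y)\bigr)\one_{\cO^{n-2}}(x').$$
Put $f=\Phi\one_\fa$; this is not zero. Let $N_i$ be multiplication by
$\lambda(b_iy^2+c_iuy)$, and let
$$[J\phi](u,y,x')=p^{-kd/2}\phi(u,p^ky,x').$$
As $|p|=p^{-d}$, the operators $JN_i$ have the form (\ref{par}). By the choice
of $\mathfrak b$,
$$N_if=\Phi\bigl(\lambda(b_iy^2+c_iy)\one_\fa\bigr).$$
Therefore (\ref{fund}) shows that $T=\sum_i\alpha_iJN_i$ satisfies
$$Tf=\kappa\,J\Phi\one_{p^k\fa}=\kappa\,p^{-kd/2}f,$$
which is (\ref{eigen}). There is only one prime of $\Q(\zeta)$ above $p$, so
the eigenvalue has negative valuation at every place above $p$. Lemma \ref{no}
gives $p\Lambda=\Lambda$. A non-zero free $\cO_K$-module does not satisfy this
equation.

Finally let $F=\Q_2$, $n=1$ and $\cV=\cS^+$. Let $\psi$ be a character with
conductor $\Z_2$, and put $g(x)=\psi(x^2/8)-\psi(1/8)$. The function $g$
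vanishes on $\Z_2^*$ and equals $g(0)$ on $4\Z_2$. Define
$$[T\phi](x)=2^{-1/2}g(x)\phi(2x),\qquad f=g\one_{\Z_2}.$$
Then $T$ is a combination of two operators (\ref{par}) whose coefficients are
roots of unity, and $Tf=2^{-1/2}g(0)f$. Since $\psi(1/8)$ is a primitive
eighth root of unity, the eigenvalue has valuation $-1/4$, and Lemma \ref{no}
applies again. This completes the proof of the Main Theorem.

The first assertion of the Corollary follows from (i) and the fields of
definition in [T2] recalled in the introduction. For the second, suppose that
$\Lambda$ is a stable free $\cO_K$-module spanning a $K$-form of $\cS(X)$. We
may enlarge $K$ so that it contains the eighth roots of unity. The $K$-form is
then stable under $\phi(x)\mapsto\phi(-x)$, so it is the sum of $K$-forms of
$\cS^+$ and $\cS^-$. By (ii), the non-zero submodule $\Lambda\cap\cS^+$ is
$p$-divisible, which is impossible in a free module.

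\end{document}
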